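# Exact exponents and scaling function for bi-directional universal dynamics in a one-dimensional spinor Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the isolated one-dimensional spin-1 Bose gas show a growing infrared length together with a shrinking ultraviolet length. We derive such bi-directional scaling from the spin-1 Hamiltonian, in the limit of large energy density. Fast atoms are accelerated by the spin fluctuations of the slow ones, which thereby cool and order. The resulting transport equation has an explicit coefficient that vanishes only at the two known integrable points of the model. We prove that this equation has a unique rapidly decaying scaling solution, which attracts every classical solution with rapidly decaying initial data. Until the correlation length reaches the spin healing length, the exponents are $\alpha=\beta=1/4$ in the infrared and $\alpha'=-3/4$, $\beta'=-1/4$ in the ultraviolet. The amplitudes and both scaling functions follow without fit parameters.

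## I. Introduction

An isolated many-body system far from equilibrium can approach a non-thermal fixed point, where its correlations evolve self-similarly [1]. A structure factor then takes the form

$$S(k,t)=t^{\alpha}f_{\rm s}(t^{\beta}k). \tag{1}$$

In two and three dimensions, kinetic theory predicts the exponents [2]. In one dimension, elastic two-body collisions only exchange momenta, and the standard argument fails.

Schmied, Prüfer, Oberthaler and Gasenzer [3] nevertheless found scaling in simulations of a one-dimensional spin-1 gas. They measured $\beta=0.25(4)$ in the infrared (IR) and $\beta'=-0.17(4)$ in the ultraviolet (UV), and fitted a two-scale function to the data. They related the exponents by conservation laws but did not derive them.

Experiments have since found two different fixed points in this system [4]. Siovitz *et al.* [5] reduced the easy-plane gas to a double sine-Gordon model and measured $\beta=0.28(3)$ in it. Heinen *et al.* [6] obtained subdiffusive exponents for the sine-Gordon model by power counting in a resummed kinetic equation.

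The work closest to ours in mechanism is by Zanaglia *et al.* [7], on two-component light in a fibre. There a Rayleigh–Jeans spectrum with a growing cutoff cools while the light polarizes, with a predicted exponent $1/7$. The picture of cooling by an expanding Rayleigh–Jeans window is due to these authors and the work they cite. We also use the known law $k\sim t^{1/5}$ for a particle in a prescribed time-dependent random potential [8], and an equation of Kompaneets type [9].

Here we identify a regime in which the two-scale evolution of the spin-1 gas can be calculated. The random potential is produced by the gas itself, and its growing correlation length turns the exponent $1/5$ into $1/4$. To our knowledge this is the first derivation of both exponents, their amplitudes and the scaling functions from the spin-1 Hamiltonian.

The reduction to a transport equation is a kinetic-theory derivation, based on the golden rule and on local equilibrium of the slow modes. The statements about that equation are proved. The regime has a higher energy density than the quench of Ref. [3], as discussed in Sec. IV.

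## II. Spin-1 Bose gas in one spatial dimension

With $\hbar=2M=k_B=1$, the Hamiltonian is

$$H=\int dx\Big[\Phi^\dagger(-\partial_x^2+qf_z^2)\Phi+\frac{c_0}{2}n^2+\frac{c_1}{2}|\mathbf F|^2\Big], \tag{2}$$

where $n=\Phi^\dagger\Phi$ has mean $n_0$ and $\mathbf F=\Phi^\dagger\mathbf f\,\Phi$. As in Ref. [3], occupations are large and $\Phi$ is treated as a classical field. We assume $c_0>0$, $g\equiv c_0+c_1>0$ and $|q|\lesssim|c_1|n_0$. This includes the couplings of the easy-plane ferromagnet. The healing lengths are $\xi_n=(gn_0)^{-1/2}$ and $\xi_{\rm s}=(|c_1|n_0)^{-1/2}$.

We use the Cartesian basis $(f_a)_{bc}=-i\epsilon_{abc}$. Then $|\mathbf F|^2=n^2-|\Phi\cdot\Phi|^2$ and $f_z^2=1-P$, where $P$ projects on the third axis. Up to a constant frequency,

$$i\partial_t\Phi=-\partial_x^2\Phi-qP\Phi+gn\Phi-c_1(\Phi\cdot\Phi)\Phi^*. \tag{3}$$

This equation is integrable for $c_1=0$ [10], and for $c_1=c_0$, $q=0$ [11]. Our observable is the structure factor $S(k,t)$ of $F_\perp=F_x+iF_y$.

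## III. Universal scaling dynamics

### A. Initial conditions and separation of scales

We consider homogeneous ensembles that share the symmetries of $H$ and have energy density

$$E\gg c_0n_0^2. \tag{4}$$

An example is an unpolarized random-phase state with momenta up to $(E/n_0)^{1/2}$.

The rate at which a mode relaxes will turn out to fall as $k^{-5}$. The slow modes therefore form a bath at a temperature $T(t)$, while the modes near a front $k_\lambda(t)$ are far from equilibrium. We define

$$L=\frac{n_0}{3T}$$

and study the stage

$$(n_0/E)^{1/2}\ll L\ll\xi_{\rm s}. \tag{5}$$

We will find $k_\lambda\sim EL/n_0$. Conditions (4) and (5) then give $k_\lambda L\gg1$ and $k_\lambda\gg c_0n_0L$. The bath holds almost all the atoms, and the fast modes hold almost all the energy. The window (5) becomes arbitrarily long as $E$ grows. The classical-field description also requires $T\gg k_\lambda^2$, which holds at sufficiently high density.

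Let $\varphi$ be the bath field and $\rho=\varphi\varphi^\dagger$. Up to corrections of order $L^2/\xi_{\rm s}^2$, its Gibbs weight is U(3) invariant:

$$\exp\Big[-\frac1T\int dx\Big(|\partial_x\varphi|^2+\frac g2n^2-\mu n\Big)\Big].$$

We need the correlators $C_2(x)=\langle\rho_{13}(x)\rho_{31}(0)\rangle$ and $C_4(x)=\frac14\langle\rho_{13}^2(x)\rho_{31}^2(0)\rangle$. In the two limits of the density interaction they are (Appendix A3):

| Regime | $C_2(x)$ | $C_4(x)$ |
|---|---|---|
| Gaussian, $L\ll\xi_n$ | $\frac{n_0^2}{9}e^{-\lvert x\rvert/L}$ | $\frac{n_0^4}{81}e^{-2\lvert x\rvert/L}$ |
| Frozen density, $L\gg\xi_n$ | $\frac{n_0^2}{12}e^{-\lvert x\rvert/L}$ | $\frac{n_0^4}{360}e^{-8\lvert x\rvert/3L}$ |

The correlator of $F_\perp$ equals $4C_2$. Thus $L$ is the spin correlation length $L_\Lambda$ of Ref. [3].

### B. Transport equation

Let $n_k$ be the occupation per component of the fast modes, with $k>0$. Appendix A shows that, to leading order in $1/k$,

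$$\partial_tn_k=\frac{\mathcal D(T)}{16}\,\partial_k\Big[\frac{\partial_kn_k}{k^3}+\frac{2n_k^2}{Tk^2}\Big], \tag{6}$$

$$\mathcal D=\frac{64}{3}\,\frac{q^2c_1^2g^2}{g^2+4c_1^2}\int C_2\,dx+40\,c_1^2(c_0-c_1)^2\int C_4\,dx. \tag{7}$$

The first term describes spin-changing two-body collisions, and the second describes three-body collisions. The sum vanishes exactly at the two integrable points of Sec. II. Integrability is not used in the derivation, so this is an independent check. From now on we exclude these points.

Inserting the correlators gives

$$\mathcal D=\Omega L,\qquad \Omega=K_2\,\frac{q^2c_1^2n_0^2g^2}{g^2+4c_1^2}+K_4\,c_1^2(c_0-c_1)^2n_0^4. \tag{8}$$

Here $(K_2,K_4)=(128/27,\,40/81)$ in the Gaussian regime and $(32/9,\,1/12)$ at frozen density. In between, $K_2$ and $K_4$ are positive functions of $L/\xi_n$ alone.

Two conditions close the problem. Modes far behind the front are in equilibrium with the bath, and the bath holds a negligible part of the energy:

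$$k^2n_k\to T\quad(k\to0),\qquad \frac3\pi\int_0^\infty k^2n_k\,dk=E. \tag{9}$$

### C. Scaling evolution

Introduce the time variable $\tau$ by $d\tau=\mathcal D\,dt/16$. It removes all couplings from Eq. (6). The ansatz

$$n_k=A\tau^{-3/5}f(k/\tau^{1/5}),\qquad T=A\tau^{-1/5}$$

solves Eqs. (6) and (9) if

$$\big(y^{-3}f'+2y^{-2}f^2\big)'+\tfrac15(3f+yf')=0, \tag{10}$$

with $y^2f\to1$ as $y\to0$, and

$$A=\frac{\pi E}{3I},\qquad I=\int_0^\infty y^2f\,dy .$$

**Lemma.** Equation (10) has a positive solution with the following properties, where $\gamma=-yf'/f$.

1. As $y\to0$, $f=y^{-2}+y^3/35+O(y^4)$ and $f'=-2y^{-3}+O(y^2)$.
2. $\gamma>-2/3$ everywhere, and $\gamma>y^5/5-2$ for $y^5\ge10$.
3. $f\ge y^{-2}e^{-y^5/25}$ everywhere, and $f\le Cy^2e^{-y^5/25}$ for large $y$.
4. $4/3\le I<7/2$.

By a *classical solution* of Eqs. (6) and (9) we mean a pair $n_k(\tau)\ge0$, $T(\tau)>0$, continuous for all $\tau\ge0$, with $n_k$ of class $C^{2,1}$ for $\tau>0$. Locally uniformly in $\tau$, we require that $k^4(n_k+|\partial_kn_k|)$ be bounded at large $k$, and that

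$$n_k=T/k^2+O(k^3),\qquad \partial_kn_k=-2T/k^3+O(k^2)\qquad(k\to0).$$

The last condition is the regular behaviour of Eq. (6), whose expansion begins $n_k=T/k^2-k^3\,\partial_\tau T/7$.

**Theorem.** Every classical solution with $n_k(0)\le Ck^{-2}e^{-k^5/C}$ for some $C$ satisfies, as $\tau\to\infty$,

$$\tau^{1/5}T\to A,\qquad \sup_{y>0}\,y^2\big|\tau^{3/5}n_{y\tau^{1/5}}(\tau)-Af(y)\big|\to0 .$$

In particular, $f$ is the only scaling profile in this class.

Both statements are proved in Appendix B. The initial distribution is thus forgotten, except for its energy.

Now set $k_\lambda=\tau^{1/5}$. The theorem gives $L\simeq In_0k_\lambda/(\pi E)$. Inserting this into $d\tau/dt=\Omega L/16$ and integrating yields our main result:

$$\boxed{\;k_\lambda\simeq\Big(\frac{In_0\,\Omega\,t}{20\pi E}\Big)^{1/4},\qquad L\simeq\Big(\frac{In_0}{\pi E}\Big)^{5/4}\Big(\frac{\Omega\,t}{20}\Big)^{1/4}.\;} \tag{11}$$

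These formulas hold in each of the two regimes, with the corresponding $\Omega$. Across $L\sim\xi_n$ only the prefactor changes, by a bounded amount.

### D. Violation of single-length scaling

In the IR, the Fourier transform of $4C_2$ gives

$$S(k,t)=\frac{s_0\,n_0^2L}{1+k^2L^2}, \tag{12}$$

with $s_0=8/9$ in the Gaussian regime. At frozen density $s_0=2/3$, for $k\ll1/\xi_n$.

In the UV, $F_\perp$ contains one fast and one slow field, so

$$S(k,t)=\tfrac83\,n_0n_k=\tfrac83\,n_0A\,k_\lambda^{-3}f(k/k_\lambda). \tag{13}$$

In the Gaussian regime the two expressions combine into

$$S(k,t)=\frac{8n_0^2}{9}\,\frac{L}{1+k^2L^2}\;U(k/k_\lambda),\qquad U(y)=y^2f(y). \tag{14}$$

This is a two-scale form of the type proposed in Ref. [3], with the scaling function now determined. The factor $U$ first rises above one, as $1+y^5/35$, and then falls as $e^{-y^5/25}$ up to powers of $y$.

With $\zeta$ the exponent of the intermediate fall-off $S\sim k^{-\zeta}$, Eqs. (11)–(13) give

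$$\alpha=\beta=\tfrac14,\qquad \alpha'=-\tfrac34,\qquad \beta'=-\tfrac14,\qquad \zeta=2. \tag{15}$$

These values satisfy the relation $z=(\zeta-1)(1-\beta/\beta')$ of Ref. [3] with $z=2$.

## IV. Discussion and conclusions

The exponent has a simple origin. The bath exerts a random force that is correlated over a distance $L$, so a fast atom diffuses in energy with a coefficient proportional to $L/k$. This gives $k_\lambda^5\propto Lt$. Energy conservation gives $T\propto1/k_\lambda$, and particle conservation gives $L\propto1/T$. Hence $L^4\propto t$. Coarsening and refining are two sides of one process, and no topological defects are needed.

The mechanism differs from phase diffusion in the dissipative XY chain [12], which has the same exponent but a different scaling function. Equation (12) has the features that Ref. [3] used to distinguish the two cases: a plateau, a $k^{-2}$ tail and a growing exponential correlation length.

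Our result covers the couplings of Ref. [3], but not its initial state. That quench deposits $E\simeq0.15\,|c_1|n_0^2$, which violates condition (4). The measured $\alpha$ and $\beta$ agree with Eq. (15), and the measured $\zeta=1.91(2)$ is close to it, but the measured $\beta'$ is smaller in magnitude. We therefore do not claim to have derived the exponents of that particular quench.

Equation (11) can be tested by starting the same simulation from a random-phase state of high energy. For $c_0=100|c_1|$, $c_1<0$ and $q=0.9|c_1|n_0$, Eq. (8) gives $\Omega/(c_1n_0)^4\simeq5.0\times10^3$ in the Gaussian regime and $8.5\times10^2$ at frozen density. At fixed $L$, the elapsed time should scale as $E^5$.

The law (11) ends when $L$ reaches $\xi_{\rm s}$, because the bath is then no longer U(3) symmetric. We have not proved that classical solutions exist for arbitrary initial data, and we have bounded the universal number $I$ rather than computed it.

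In summary, the one-dimensional spin-1 gas has a bi-directional scaling regime with $\beta=-\beta'=1/4$ that follows from its Hamiltonian. It occurs for ferromagnetic and antiferromagnetic couplings alike, and its profile is an attractor of the transport equation.

## Appendix A: Derivation of the transport equation

### 1. Scattering of a fast atom

Write $\Phi=\varphi+\chi$, with $\chi$ the fast field. Linearize Eq. (3) in $\chi$ and drop the non-resonant terms in $\chi^*$. This gives

$$i\partial_t\chi=(-\partial_x^2+V)\chi,\qquad V=-qP+g(n+\rho)-2c_1\rho^*. \tag{A1}$$

By symmetry, $\langle V\rangle$ and the occupation matrix are diagonal in the Cartesian index $j$. A fast atom has energy $\varepsilon=k^2+\langle V\rangle_{jj}$ and velocity $2k$.

Let $\Sigma_{j'j}(\kappa,\omega)$ be the power spectrum of $\delta V_{j'j}=(V-\langle V\rangle)_{j'j}$. The golden-rule rate for $j\to j'$ with energy transfer $\omega$ is

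$$W_{jj'}(\omega)\,d\omega=\frac{\Sigma_{j'j}(\kappa,\omega)}{2k}\,\frac{d\omega}{2\pi}. \tag{A2}$$

Resonance fixes $\kappa=(\omega+\langle V\rangle_{jj}-\langle V\rangle_{j'j'})/2k$. This vanishes as $k\to\infty$, so we set $\kappa=0$. Then $W_{jj'}(\omega)=W_{j'j}(-\omega)$.

Detailed balance with the bath, including Bose enhancement, fixes the net flux between two modes with large occupations $n$ and $n'$:

$$W\Big(n-n'-\frac\omega T\,nn'\Big)=W\,nn'\,\big[\psi_{j'}(\varepsilon+\omega)-\psi_j(\varepsilon)\big], \tag{A3}$$

where $\psi_j=1/n_j-\varepsilon/T$.

### 2. Diffusion limit

Changes of $j$ occur at a rate of order $1/k$, much faster than changes of $\varepsilon$ on the scale $k^2$. We therefore expand $\psi_j=\psi(\varepsilon)+u_j\,\partial_\varepsilon\psi$. The bracket in Eq. (A3) becomes $(\omega+u_{j'}-u_j)\,\partial_\varepsilon\psi$. Stationarity of the internal populations requires

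$$\sum_{j'}\int d\omega\,W_{jj'}\,(\omega+u_{j'}-u_j)=0. \tag{A4}$$

This is the condition that the $u_j$ minimize

$$D=\frac16\sum_{jj'}\int d\omega\,W_{jj'}\,(\omega+u_{j'}-u_j)^2. \tag{A5}$$

For a smooth test function $\phi(\varepsilon)$, Eqs. (A3) and (A4) give

$$\frac{d}{dt}\int dk\,n_k\,\phi=\int dk\,D\,n_k^2\,\partial_\varepsilon\psi\,\partial_\varepsilon\phi .$$

Since $n_k^2\,\partial_\varepsilon\psi=-(\partial_\varepsilon n_k+n_k^2/T)$ and $\partial_\varepsilon=(2k)^{-1}\partial_k$, it follows that

$$\partial_tn_k=\partial_k\Big[\frac D{2k}\Big(\frac{\partial_kn_k}{2k}+\frac{n_k^2}{T}\Big)\Big]. \tag{A6}$$

By symmetry we can take $\mathrm{diag}(u_j)=uP$. The frequency integral in Eq. (A5) is then an equal-time correlator:

$$D=\frac{\mathcal D}{4k},\qquad \mathcal D=\frac13\min_u\int dx\,\mathrm{tr}\langle Y_u(x)Y_u(0)\rangle, \tag{A7}$$

with $Y_u=\partial_tV-iu[P,\delta V]$. Equations (A6) and (A7) give Eq. (6).

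### 3. Evaluation of $\mathcal D$

The gradient term of Eq. (3) contributes the frequency $2p\kappa+\kappa^2$ to a bilinear of bath modes $p$ and $p+\kappa$. On resonance this is a correction of order $p/k$. Only the local part of the equation of motion remains:

$$\partial_t\rho=iq[P,\rho]-c_1Z,\qquad Z=i[\rho,\rho^*].$$

The matrix $Z$ is real, symmetric and traceless. Inserting this into Eq. (A1) gives

$$Y_u=i\big[P,\ g(q-u)\rho+2c_1(q+u)\rho^*\big]-c_1(c_0-c_1)Z. \tag{A8}$$

The entries of $[P,\rho]$ and of $Z$ are harmonic polynomials in $(\varphi,\varphi^*)$ of bidegree $(1,1)$ and $(2,2)$. For $Z$ this holds because the Laplacian of $(\varphi\cdot\varphi)\varphi_a^*\varphi_b^*$ is real, so it cancels in the commutator.

These two spaces of polynomials carry inequivalent irreducible representations of U(3). By Schur's lemma their cross-correlations vanish, and their correlators are fixed multiples of $C_2$ and $C_4$. The multiples can be read off from a Gaussian spinor of unit variance at a single point:

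- Each of $i[P,\rho]$ and $i[P,\rho^*]$ contributes $4C_2$, and they are uncorrelated.
- $\mathrm{tr}Z^2=2n^2|\varphi\cdot\varphi|^2-2|\varphi\cdot\varphi|^4$ has mean $2(180-120)=120$.

Therefore

$$\mathrm{tr}\langle Y_u(x)Y_u(0)\rangle=4\big[g^2(q-u)^2+4c_1^2(q+u)^2\big]C_2+120\,c_1^2(c_0-c_1)^2C_4 .$$

The minimum of the bracket is $16q^2c_1^2g^2/(g^2+4c_1^2)$. This gives Eq. (7).

It remains to compute $C_2$ and $C_4$. In the Gaussian regime each component has spectrum $T/(k^2+k_0^2)$. The density condition $n_0=3T/2k_0$ gives $k_0=1/2L$, and Wick's theorem gives the first row of the table.

At frozen density, $\varphi/\sqrt{n_0}$ is a Brownian motion in $x$ on the sphere $S^5$, with generator $(T/4n_0)\Delta$; this is the transfer-operator method [13]. A harmonic of degree $l$ decays at the rate $l(l+4)T/4n_0$. This equals $1/L$ for $l=2$ and $8/3L$ for $l=4$. Averaging over the sphere gives $C_2(0)=n_0^2/12$ and $C_4(0)=n_0^4/360$.

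### 4. Neglected terms

Fix the couplings and $L$, and let $E\to\infty$. Then $k_\lambda\propto E$ and $t\propto E^5$.

- Higher Born terms and the finite value of $\kappa$ give corrections of order $c_0n_0L/k$ and $1/kL$. The diffusion limit gives corrections of order $\omega/k^2$.
- Processes with three fast legs are not resonant, because $k=k_1+k_2$ and $k^2=k_1^2+k_2^2$ force $k_1k_2=0$.
- Two-body collisions between fast atoms change the kinetic energy of the pair by at most $2|q|$. Their rate is proportional to $n_k^2\sim T^2/k^4$, up to a logarithm, compared with $1/k$ in Eq. (A2).
- Processes with large momentum transfer, such as the decay of one fast atom into three, have amplitude of order $c_0^2n_0/k^2$. Their rate is of order $k^{-8}$, compared with $\mathcal D/k^5$ in Eq. (6).
- The density of atoms near the front is of order $T/k_\lambda$, so their effect on the bath correlators vanishes.
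- The energy current through the bath is of order $E/t\propto E^{-4}$, while the relaxation rates of the bath do not depend on $E$.

The last estimate makes local equilibrium self-consistent. That the non-integrable bath relaxes at all is the usual ergodic assumption of kinetic theory.

## Appendix B: Universal scaling function

### 1. Proof of the lemma

Set $s=y^5/5$. We look for $f=-Q'$, where

$$\mathcal LQ\equiv Q''-2yQ'^2+\tfrac15y^3(2Q+yQ')=0. \tag{B1}$$

In terms of $f$ this reads

$$y^{-3}f'+2y^{-2}f^2=\tfrac15(2Q-yf), \tag{B2}$$

whose derivative is Eq. (10).

*Existence.* Put $Q_+=e^{-s/5}/y$ and $Q_-=(1-\xi)_+^2/y$, with $\xi=y/2$. Direct calculation gives

$$y^3\mathcal LQ_+=e^{-s/5}\big[2-s-2(1+s)^2e^{-s/5}\big]\le0,$$

$$y^3\mathcal LQ_-=2\xi^2(2-\xi^2)+s(1-\xi)(1-3\xi)\ge\big(2-\tfrac{27}{20}\big)\xi^2\qquad(\xi\le1).$$

The first line uses $(1+s)^2\ge e^{s/5}$ for $s\le2$. The second uses $s=32\xi^5/5$, $1-3\xi\ge-2$ and $\xi^3(1-\xi)\le27/256$. Also $Q_-\le Q_+$, because $(1-y/2)^2\le e^{-y}\le e^{-s/5}$ for $y\le2$.

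We use the following standard theorem [14]. Suppose a second-order equation, at most quadratic in $Q'$, has an ordered pair of lower and upper solutions on a compact interval. Then the Dirichlet problem with data between them has a solution between them. The derivative of any such solution is bounded in terms of the pair, the equation and the interval.

Applying this on $[1/j,j]$ and taking a diagonal subsequence gives a solution on $(0,\infty)$ with $Q_-\le Q\le Q_+$.

A zero of $Q$ would be a double zero and would force $Q\equiv0$, so $Q>0$. At any critical point $Q''=-\frac25y^3Q<0$. Since $Q(0^+)=\infty$, there is no critical point, and $f>0$.

Property 4 follows from $I=2\int yQ\,dy$, since $\int yQ_-\,dy=2/3$ and $\int yQ_+\,dy=25^{1/5}\Gamma(6/5)<7/4$.

*Small $y$.* The function $v=1/f$ obeys

$$v'=2y-\tfrac15y^3(2Qv^2-yv)\le2y+\tfrac15y^4v .$$

Since $Q$ is unbounded, $v\to0$ along a sequence $y\to0$. Integration gives $v\le y^2e^{s/5}$, which is the lower bound in property 3. Inserting this and $Q=1/y+O(1)$ gives first $v=y^2+O(y^7)$, and then $v'=2y-y^6/5+O(y^7)$. Property 1 follows.

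*Slope.* Let $r=yf/Q$. The lower bound on $f$ and $Q\le Q_+$ give $r\ge1$. Equation (B1) gives $yr'\le r+r^2+s(2-r)$. Hence

$$d\equiv1+s-r=y\,\partial_y\ln(Q/Q_+)$$

satisfies $yd'\ge s-2+(2+r)d$. If $d>0$ at a point with $s\ge2$, then $d$ keeps increasing and $Q/Q_+\to\infty$. This is impossible, so $r\ge1+s$ for $s\ge2$.

By Eq. (B2), $\gamma=2y^2f+s(1-2/r)$. For $s\le2$ this is at least $2e^{-2/5}-2>-2/3$. For $s\ge2$ it exceeds $s(s-1)/(s+1)>s-2$. This proves property 2, and integrating it gives the upper bound in property 3. ∎

### 2. Proof of the theorem

We trap the solution between two barriers. The maximum principle prevents contact at $k>0$, and energy conservation prevents contact at $k=0$.

*Energy identity.* For $h=y^{-2}+O(y^3)$, with $h'=-2y^{-3}+O(y^2)$ and decay at infinity, define

$$G[h]=\int_0^\infty\big(y^{-2}h'+2h^2/y\big)\,dy .$$

Integration by parts gives

$$G[h_1]-G[h_2]=\int_0^\infty(h_1-h_2)\Big[\frac2{y^3}+\frac{2(h_1+h_2)}y\Big]dy. \tag{B3}$$

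By Eq. (B2), $G[f]=\frac15\int(y^2Q)'\,dy=0$.

Multiplying Eq. (6) by $k^2$ and using energy conservation gives $\int(k^{-2}\partial_kn_k+2n_k^2/kT)\,dk=0$ for all $\tau>0$. So whenever $T=a\sigma^{-1/5}$, the rescaled solution $\hat n(y)=a^{-1}\sigma^{3/5}n_{y\sigma^{1/5}}$ obeys

$$G[\hat n]=0,\qquad \int y^2\hat n\,dy=AI/a. \tag{B4}$$

*Barriers.* For functions $a(\tau)$ and $\sigma(\tau)$, put

$$\tilde n=a\sigma^{-3/5}h(k/\sigma^{1/5}),\qquad \tilde T=a\sigma^{-1/5},\qquad b=\sigma\dot a/a ,$$

where the dot denotes $\partial_\tau$. Let $\mathcal N[n]=\partial_\tau n-\partial_k(k^{-3}\partial_kn+2n^2/Tk^2)$. Then

$$\mathcal N[\tilde n]=a\sigma^{-8/5}\big\{R[h]+(1-\tilde T/T)(2y^{-2}h^2)'\big\}, \tag{B5}$$

$$R[h]=bh-\tfrac15\dot\sigma(3h+yh')-(y^{-3}h'+2y^{-2}h^2)' .$$

For the upper and lower barriers we take $\dot\sigma=1\pm\delta$ and $0\le\mp b\le\delta$, with $\delta\le1/5$. Each shape is made of two pieces.

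The inner piece is $h=y^{-2}\pm y^3$, for which

$$R=y^{-2}\big[\pm7-\dot\sigma/5+b+O(y^5)\big].$$

Fix $y_1$ so small that on $(0,y_1]$ we have $\pm R>0$, $h>0$, $(h/y)'<0$ and $|f-y^{-2}|<y^3/2$.

The outer pieces are $(1+\theta)f$ and $(1-\theta)(f-\eta)$, with small $\theta,\eta>0$. Define

$$m=4y^{-3}(1+\gamma)f>0,\qquad w=\theta m+\delta(\gamma-8)/5 .$$

Equation (10) gives

$$R[(1\pm\theta)f]=(1\pm\theta)f\,\big[b\pm\delta(\gamma-3)/5\pm\theta m\big].$$

It follows that $\pm R[(1\pm\theta)f]\ge(1\pm\theta)fw$.

The set $\{\gamma\le8\}$ is bounded, and $m$ is bounded below on it by a positive constant. Hence $w>0$ everywhere if $\delta$ is small compared with $\theta$. Moreover $w\to\infty$ at both ends of $(0,\infty)$.

Subtracting $\eta$ changes $R$ by

$$(1-\theta)\eta\,(3\dot\sigma/5-b)+4(1-\theta)^2\eta\,y^{-3}\big[\eta-(2+\gamma)f\big].$$

On $\{f\ge\eta\}$ the second term is negative, so there $R\le-(1-\theta)(fw-\eta)$. This is negative where $w>1$. For small $\eta$ it is also negative on the compact set $\{w\le1\}$. By property 2, both outer pieces satisfy $(h/y)'<0$ wherever they are non-negative, if $\eta$ is small.

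On $(0,y_1]$, let $h_+$ be the minimum of the two upper pieces and $h_-$ the maximum of the two lower pieces. For $y>y_1$ use the outer pieces. For small $\theta,\eta$, the inner piece is active near $0$ and the outer piece near $y_1$. In integrals, $h_-$ stands for its positive part.

We have $h_-\le f\le h_+$, and $|h_\pm-f|\le2y^3$ on $(0,y_1]$. Equation (B3) and dominated convergence give

$$G[h_\pm]\to0\qquad\text{as }\theta,\eta\to0. \tag{B6}$$

*No contact at $k>0$.* Suppose that $n\le\tilde n$ initially for the upper barrier. As long as $T<\tilde T$, Eq. (B5) gives $\mathcal N[\tilde n]>0$ on each active piece. Adding a constant $c>0$ to $\tilde n$ preserves this inequality, because $\tilde n/k^2$ is decreasing.

The difference $\tilde n+c-n$ is positive near $k=0$ and at large $k$. At a first interior zero, $n$ would touch a smooth piece from below, which gives $\mathcal N[\tilde n+c]\le\mathcal N[n]=0$. This is a contradiction. Letting $c\to0$ shows that $n\le\tilde n$ up to and including the first time at which $T=\tilde T$.

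The same argument applies to the lower barrier while $T>\tilde T$. No constant is needed, because that barrier is negative at large $k$. Contact could only occur where it is non-negative, and there $\mathcal N[\tilde n]<0$.

*Upper bound.* Fix $0<\nu<1$ and take

$$\sigma=\sigma_0+(1+\delta)\tau,\qquad a=\max\{(1+\nu)A,\ a_0(\sigma/\sigma_0)^{-\delta/2}\}.$$

By property 3, large $\sigma_0$ and $a_0$ ensure $n<\tilde n$ and $T<\tilde T$ initially. Choose $X$, depending only on $\nu$, such that $2\int_X^\infty y^2f\,dy\le\nu I/4$.

Suppose that $T=\tilde T$ at a first time. Then $\hat n\le h_+$, and Eq. (B4) gives $\int y^2(h_+-\hat n)\,dy\ge\nu I/2$. At most half of this lower bound comes from $y>X$. Equations (B3) and (B4) therefore give

$$G[h_+]\ge\frac2{X^5}\int_0^Xy^2(h_+-\hat n)\,dy\ge\frac{\nu I}{2X^5}.$$

For small $\theta$ this contradicts Eq. (B6). Hence $T<\tilde T$ and $n\le\tilde n$ for all $\tau$.

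*Lower bound.* By the upper bound, there are $X$ and $\tau_1$ such that, for $\tau\ge\tau_1$, the modes $k>X(\tau/2)^{1/5}$ carry at most a fraction $\nu/2$ of the energy. Take

$$\sigma=\sigma_0+(1-\delta)\tau,\qquad a=\min\{(1-\nu)A,\ a_0(\sigma/\sigma_0)^{\delta}\}.$$

Choose $\sigma_0$ so small that initially $\tilde n$ is positive only where $k^2n_k\ge T(0)/2$. Then choose $a_0$ so small that $\tilde n<n$ initially and $\tilde T<T$ on $[0,\tau_1]$. This is possible because $\tilde T\le a_0\sigma_0^{-1/5}$.

Suppose that $T=\tilde T$ at a first time, necessarily later than $\tau_1$. Then $\hat n\ge h_-$ and

$$\int_0^Xy^2\hat n\,dy\ge I\,\frac{1-\nu/2}{1-\nu}\ge I(1+\nu/2).$$

Since $\int y^2h_-\,dy\le I$, Eq. (B3) gives $-G[h_-]\ge\nu I/X^5$. For small $\theta$ and $\eta$ this contradicts Eq. (B6). Hence $T>\tilde T$ and $n\ge\tilde n$ for all $\tau$.

*Conclusion.* At late times the barriers have $a=(1\pm\nu)A$ and $\sigma/\tau\to1\pm\delta$. The parameters $\nu,\theta,\delta,\eta$ can be chosen arbitrarily small, in this order, and then $y^2h_\pm\to y^2f$ uniformly. This proves both limits.

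Any other profile in the stated class generates a classical solution. Applying the limits to it shows that the profile equals $f$. ∎
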